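# Mixing multidimensional shifts of finite type all of whose factors are intrinsically ergodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ and every positive number $h$ that is the entropy of a $\mathbb Z^d$ shift of finite type, we construct a topologically mixing $\mathbb Z^d$ shift of finite type of entropy $h$ all of whose subshift factors have a unique measure of maximal entropy. This answers a question of McGoff and Pavlov. We also extend their theorem on factors that are not intrinsically ergodic.

## 1. Introduction

Throughout, "factor" means subshift factor, as in [MP]. We write SFT for shift of finite type and MME for measure of maximal entropy. A subshift is *intrinsically ergodic* if it has exactly one MME. Distances are in the sup norm, and $B_n=[-n,n]^d$.

### Previous results

For $d=1$, every factor of a mixing SFT is intrinsically ergodic [Bo]. The same holds for $\beta$-shifts and $S$-gap shifts [CT]. For $d\ge2$, McGoff and Pavlov [MP] proved two theorems.

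1. Every nontrivial subshift with the D\*-condition has a positive entropy factor that is not intrinsically ergodic. Their argument and the factor theorem of [BPS] (extended in [BMP]) give the same conclusion for block gluing subshifts of positive entropy.
2. Hochman's $\mathbb Z^2$ SFTs [Ho] have arbitrarily large entropy, and all their *positive entropy* factors are intrinsically ergodic.

Hochman's SFTs are not mixing, and they have zero entropy factors that are not intrinsically ergodic. The paper [MP] ends by asking for a positive entropy SFT with no such exceptions. (Its last paragraph says "uniquely ergodic". That is impossible by the theorem of Radin quoted there, and the context shows that intrinsic ergodicity is meant.) I know of no earlier example.

For $d\ge2$, the entropies of $\mathbb Z^d$ SFTs are exactly the nonnegative *right recursively enumerable* numbers, that is, infima of computable sequences of rationals [HM]. They are all realized by transitive SFTs [DR], and for $d=2$ by linearly block gluing SFTs [GS]. These realization theorems make no assertion about uniqueness of MMEs.

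### New results

**Theorem A.** Let $d\ge2$ and let $h>0$ be right recursively enumerable. There is a $\mathbb Z^d$ SFT $X$ with the following properties.

1. $h(X)=h$.
2. Every factor of $X$ has a unique MME, and this measure has full support.
3. Every factor of $X$ with more than one point has positive entropy.
4. $X$ is linearly block gluing, hence topologically mixing. That is, there is a constant $C$ such that for all $x,x'\in X$, $n\ge1$ and $\|t\|\ge Cn$, some point of $X$ agrees with $x$ on $B_n$ and with $x'$ on $t+B_n$.

This answers the question of [MP] in every dimension, at every possible positive entropy, and with a mixing example. In particular, the D\*-condition in their first theorem cannot be replaced by mixing, or even by linear block gluing.

That theorem can be extended in another direction. A set $S$ is *syndetic* if $S+B_a=\mathbb Z^d$ for some $a$. Say that $X$ *has a switch* if there are a clopen set $V\subset X$ and a syndetic set $S$ such that every subset of $S$ equals $\{t:\sigma_tx\in V\}$ for some $x\in X$.

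**Theorem B.** Let $d\ge2$ and let $X$ be a $\mathbb Z^d$ subshift with a switch. For every $j$, $X$ factors onto a positive entropy SFT with at least $j$ ergodic MMEs. If $d\ge3$, it factors onto one with uncountably many. The following subshifts have a switch:

- (a) nontrivial subshifts with the D\*-condition;
- (b) block gluing subshifts of positive entropy;
- (c) SFTs in which some uniformly recurrent point can be changed on a nonempty finite set.

Class (c) contains every positive entropy SFT whose uniformly recurrent points are dense, and it involves no mixing hypothesis. By (b), the linear gap between blocks in Theorem A cannot be replaced by a constant gap.

### Method

We first build a hierarchical SFT $Z$ containing arbitrarily large empty holes. It is modelled on Hochman's nested squares. As in [MP], widening corridors split every factor into independent finite parts. As in [HM], a computation controls a density.

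The main new step is to let the holes contain arbitrary patterns of the final shift $X$ itself. This gives mixing. It also makes all patterns interchangeable at a positive density of places, which excludes nontrivial zero entropy factors (compare [P]). To stop the self-reference from creating unwanted measures, we nest boxes alternately in two different lattice bases. Each nesting then costs a fixed fraction of volume.

## 2. Preliminaries

We use standard facts about entropy: the variational principle, ergodic decomposition, ergodic lifts through factor maps, and the Abramov–Rokhlin formula. We also use the *mass transport principle* [LP, Ch. 8]: if sites send mass to one another by a translation-equivariant rule, then under any invariant measure the expected mass sent by the origin equals the expected mass it receives.

A *box* is a product of nonempty integer intervals, possibly infinite. Put
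$$c=(2,\dots,2,2-2d)^T,\qquad U=I+\mathbf 1c^T.$$
Then $U^{-1}=I-\mathbf 1c^T$, and all entries of $U$ and $U^{-1}$ are nonzero integers.

For even $k$, a *$k$-box* is a box, and $\Lambda_k$ is the set of linear forms $\pm v_i$. For odd $k$, a $k$-box is the image of a box under $U$, and $\Lambda_k$ is the set of forms $\pm(U^{-1}v)_i$. The $k$-box *spanned* by a set is the smallest one containing it.

**Lemma 1.**

- (a) If a set never contains exactly three corners of a unit square, then its nearest-neighbour components are boxes.
- (b) There is $R$ such that any two sites are joined by a path with steps of norm at most $R$ along which all forms in $\Lambda_0\cup\Lambda_1$ are monotone.
- (c) There is $c_0$ with the following property. Let $K\subset K'\subset K''$ be a $k$-box, a $(k-1)$-box and a $(k-2)$-box. If $p\in K$ and $\operatorname{diam}K\ge c_0n$, then $p+B_n\subset K''$. In particular, if $K$ is infinite then $K''=\mathbb Z^d$.
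- (d) If $P$ is a finite box and $Q\supset P+B_1$ is a $1$-box, then $|Q|\ge2|P|$.

*Proof.* (a) In a path within the set, consecutive steps along different axes can be exchanged, and opposite steps can be cancelled. So two points of a component are joined by a monotone path all of whose reorderings stay in the set. The component therefore contains the box spanned by any two of its points, and so it is a box.

(b) The kernels of the forms cut $\mathbb R^d$ into finitely many closed rational cones. By Gordan's lemma, the lattice points of each cone form a finitely generated monoid. Write the difference of the two sites as a sum of generators of one cone.

(c) Suppose $k$ is even. If $\operatorname{diam}K\ge2n$, then $K$ contains a point $p+se_i$ with $|s|=n$. Hence $K'$ contains $p+s(U^{-1})_{ji}Ue_j$ for all $j$, and $K''$ contains $p+sU_{lj}(U^{-1})_{ji}e_l$ for all $j,l$. For fixed $l$, the $d\ge2$ nonzero integers $U_{lj}(U^{-1})_{ji}$ sum to $0$ or $1$, so both signs occur. Thus $K''\supset p+B_n$. For odd $k$, change coordinates by $U^{-1}$.

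(d) If $P$ has sides $a_1,\dots,a_d$, then every side of $U^{-1}Q$ has at least $\sum a_i$ points. So $|Q|\ge(\sum a_i)^d\ge d^d|P|$. ∎

Fix $R\ge2\max_j\|Ue_j\|$ as in (b). Applying (a) in the appropriate basis gives:

$(\dagger)$ If a set contains the $k$-box spanned by any two of its points at distance at most $R$, then it is a union of $k$-boxes at mutual distances greater than $R$.

## 3. The hierarchical shift $Z$

### 3.1 Sizes

The construction depends on a Turing machine $e$, over a fixed tape alphabet, that prints a list of rationals. We choose $e$ in Section 6. Let $L_0>R$ be a large integer depending only on $d$. Let $\rho_n$ be the maximum of $2L_0$ and the rationals printed by $e$ in its first $n$ steps. Put $p(L)=L+4\sqrt L$, and define
$$w_n=\lfloor\log_2L_n\rfloor+1,\qquad L_{n+1}=2L_n+2w_n+R+2+g_n,$$
where $g_n$ is the largest integer in $[\sqrt{L_n},L_n]$ for which $p(L_{n+1})\le2^{n+1}\rho_n$.

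Such an integer exists. For large $L_0$, the smallest candidate gives $L_{n+1}\le2L_n+2\sqrt{L_n}\le\frac94L_n$. Hence it gives $p(L_{n+1})\le2p(L_n)$, and $p(L_n)\le2^n\rho_n$ by induction. Note also that $L_{n+1}\le4L_n$.

If $\lambda=\sup\rho_n$ is finite, then
$$L_n/2^n\longrightarrow\lambda. \tag{1}$$
Indeed, $L_n/2^n$ increases and is at most $\lambda$, so $g_n=L_n$ only finitely often. After that, maximality gives $p(L_{n+1}+1)>2^{n+1}\rho_n$, and (1) follows.

The local rules below make sense for every $e$. In statements about measures and mixing we assume $\lambda<\infty$.

### 3.2 Two tests

A *test* is a finite set of local rules for decorating a rectangle with $L$ rows of length $l$. The rules can see the sides of the rectangle.

The **W-test** is a binary counter. It starts blank and is incremented once in each row, with the carry moving along the row from its first cell. Overflow is forbidden, and the last digit of the last row must be $1$. When $L=L_n$, the test can be passed exactly when $l=w_n$.

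The **G-test** has four layers.

1. The first is the same counter, without the final condition.
2. The second marks the first $l-t+1$ cells of row $t$. Thus the first row is fully marked, and marks then move one cell per row towards the start of the row. In the last row only the first cell may be marked, which forces $l\le L$.
3. The third is a counter incremented in the rows whose first cell is marked. The last row now holds $L$ and $l$ in binary.
4. The fourth is the space-time diagram of a deterministic one-tape Turing machine. It starts from the last row, runs towards the first, and must accept within the rectangle. The machine decides whether $(L,l)=(L_n,g_n)$ for some $n$.

We build $e$ and $L_0$ into the finite control of this machine. It needs to run $e$ for at most $\log_2L$ steps. So for $L\ge L_0$ its running time is bounded by a polynomial in $\log L$ that is independent of $e$ and $L_0$. Choose $L_0$ so that this bound is less than $\sqrt L$ for all $L\ge L_0$. Then, when $L=L_n$, the test can be passed exactly when $l=g_n$.

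Both tests are *deterministic*. Each layer has a scanning order in which every symbol is a function of the earlier layers at that site, the neighbours already scanned, and which neighbours lie in the rectangle. So a finite rectangle has at most one decoration. Moreover, for a possibly infinite rectangle, the decoration inside a finite box is determined by the rectangle and by the symbols on the boundary of that box.

### 3.3 Rules

We use three disjoint ordered lists of *zones*. Each zone is either *short* or *long*.

- The *seed* list consists of $L_0$ short zones.
- The *window* list consists of a short, a long and a short zone.
- The *hall* list is $\mathsf a,\mathsf C_1,\mathsf W_1,\mathsf s_1,\dots,\mathsf s_R,\mathsf W_2,\mathsf G,\mathsf C_2,\mathsf b$. The capital letters are the long zones.

A *zone vector* is a $d$-tuple of zones from a single list. The zone vectors in $\{\mathsf C_1,\mathsf C_2\}^d\cup\{\mathsf W_1,\mathsf W_2\}^d$ are called *addresses*.

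A point of $Z$ has a height function $\gamma:\mathbb Z^d\to\mathbb Z$, defined up to a constant. The symbol at $v$ records the differences $\gamma(v+e_i)-\gamma(v)\in\{-1,0,1\}$, which must be consistent around unit squares. It also records a zone vector $s(v)$ that is not an address.

Call $v$ a *wall* if some $s_i(v)$ is first or last in its list. A wall also carries an address, which lies in $\{\mathsf W_1,\mathsf W_2\}^d$ exactly when $s(v)$ comes from the window list. Let $*$ be the symbol whose zones all equal the long window zone and whose height differences are zero. The rules are as follows.

**(Z1)** On each unit square, the minimum of $\gamma$ is attained at least twice.

**(Z2)** The zone $s_i(v)$ is first in its list iff $\gamma(v-e_i)<\gamma(v)$, and last iff $\gamma(v+e_i)<\gamma(v)$. Adjacent walls of equal height have the same address.

**(Z3)** Let $t,t'$ be the zone vectors at $v,v+e_i$, except that when the heights differ we use the address of the higher site in place of its zone vector. Then $t'_j=t_j$ for $j\ne i$. Also, either $t'_i$ is the successor of $t_i$, or $t'_i=t_i$ and this zone is long.

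**(Z4)** Let $i\ne j$. Sites with $s_i\in\{\mathsf C_1,\mathsf C_2\}$ and $s_j\in\{\mathsf W_1,\mathsf W_2\}$ carry the W-test in each $(e_i,e_j)$-plane, with rows parallel to $e_j$. Those with $s_i\in\{\mathsf C_1,\mathsf C_2\}$ and $s_j=\mathsf G$ carry the G-test. The sides of the test rectangles are the places where $(\gamma,s)$ changes. Different pairs $(i,j)$ use separate layers.

**(Z5)** If two sites at distance at most $R$ carry $*$, then so does the box they span.

These rules give a finite list of forbidden patterns of diameter at most $R$. The constant configuration $*$ satisfies them. By $(\dagger)$, in any pattern on a box with no forbidden subpattern, the $*$-sites form boxes at mutual distances greater than $R$. We call these boxes *holes*.

### 3.4 Structure

A *room of height $k$* is a nearest-neighbour component of $\{\gamma\ge k\}$ that contains a site of height $k$. Its sites of height $k$ are its *own* sites. The rooms of height $k+1$ inside it are its *children*. Rooms are boxes, by (Z1) and Lemma 1(a). By (Z2), the own walls of a room form its inner boundary.

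A *slab* is a box with one finite side and all other sides equal to $\mathbb Z$. The inner boundary of any other box is connected. So a child that is not a slab has a single address.

Remove from a room all children that are slabs, and call the remaining components *pieces*. Disjoint slabs are parallel, so pieces are boxes. If anything was removed, all the pieces are infinite.

On a piece, let $\tilde s$ equal $s$ at own sites, and equal the child's address on each child. By (Z3), $\tilde s_i(v)$ depends only on $v_i$ and moves monotonically through its list. So the level sets of $\tilde s$ divide the piece into finitely many *zone boxes*. Those on which $\tilde s$ is an address are children, and the others consist of own sites.

In a finite room, each $\tilde s_i$ runs through its whole list. We call the room a seed, a window or a hall accordingly. The interior of a window is a hole.

Let $\Pi_0$ be the seed. Let $\Pi_{n+1}$ be the hall whose zones $\mathsf C,\mathsf W,\mathsf G$ have lengths $L_n,w_n,g_n$ and whose children are $2^d$ copies of $\Pi_n$ and $2^d$ windows. The pattern $\Pi_n$ is a cube of side $L_n$, unique apart from the address on its outer walls, and it satisfies the rules. For (Z5), note that the holes of one hall are separated by the zones $\mathsf s_1,\dots,\mathsf s_R$, and lie at distance more than $L_0$ from the outside of that hall.

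Every finite seed or hall is some $\Pi_n$. Indeed, by induction the children of a finite hall with addresses in $\{\mathsf C_1,\mathsf C_2\}^d$ are such cubes. Since $d\ge2$, all $2d$ intervals labelled $\mathsf C_1$ or $\mathsf C_2$ then have the same length $L_n$. The tests determine the other lengths.

Call $z\in Z$ *regular* if all its rooms are finite. In a regular point, the ancestors of any room increase to $\mathbb Z^d$.

**Proposition 2.** Exactly one invariant measure $\zeta$ on $Z$ is carried by regular points. It has zero entropy, and copies of $\Pi_n$ have frequency $\alpha_n=2^{-dn}\lambda^{-d}$. Every other ergodic measure has zero entropy and almost surely has no seeds and no finite holes.

*Proof.* An infinite piece has infinitely many own sites. To see this, take an infinite zone box. Either it consists of own sites, or it is a child, whose infinitely many outside neighbours are own sites.

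Under an invariant measure, almost surely no infinite piece has a finite zone box. Otherwise, let each own site of such a piece send unit mass to the lexicographically least site in the piece's finite zone boxes. Every site sends at most $1$, while some sites receive infinite mass. This is impossible.

So almost surely the parent of every finite room is finite. An ergodic measure is therefore carried either by regular points or by points all of whose zone boxes are infinite.

In the second case there are no seeds and no finite holes. The zone boxes consisting of own sites partition $\mathbb Z^d$. Each one that meets $B_N$ meets its boundary, so there are $O(N^{d-1})$ of these. For each there are polynomially many choices of intersection with $B_N$, relative height, zone vector and address. These data and the boundary symbols determine the tests. So only $\exp O(N^{d-1}\log N)$ patterns occur on $B_N$, and the entropy is zero.

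By (1), seeds have frequency $\lambda^{-d}>0$ under any limit of the empirical measures of the patterns $\Pi_n$. Some ergodic component of this limit is therefore carried by regular points.

For any invariant measure on regular points, the frequencies satisfy $\alpha_n=2^d\alpha_{n+1}$ and $\alpha_nL_n^d\to1$. This gives the stated value of $\alpha_n$. The probability that a given finite set lies in the interior of a copy of $\Pi_n$ tends to $1$. So the probability of a pattern is the limit of $\alpha_n$ times its number of occurrences in the interior of $\Pi_n$. This proves uniqueness.

Finally, replacing the interiors of all copies of $\Pi_n$ by a blank symbol is an invertible coding. Its alphabet does not depend on $n$, and the probability of a blank tends to $1$. Hence $h(\zeta)=0$. ∎

## 4. The shift $X$

### 4.1 Definition

Fix an integer $q\ge2$. A point of $X$ has a new height function $H:\mathbb Z^d\to\mathbb Z$, defined up to adding an even constant. The symbols record its parity and its forward differences. Sites also carry labels. Below, $\mathbf 1$ denotes the all-ones vector.

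- If $H(v)=k$ is odd, the label is a bit vector $b(v)\in\{0,1\}^{\Lambda_{k+1}}\setminus\{\mathbf1\}$.
- If $H(v)=k$ is even, the label is a symbol $z(v)$ of $Z$. When $z(v)=*$, it also includes a bit vector $b(v)\in\{0,1\}^{\Lambda_{k+1}}\setminus\{\mathbf1\}$. When $z(v)$ has the zone vector of the least corner of a seed, it also includes a *colour* in $\{1,\dots,q\}$.

Let $S_k=\{H\ge k\}$. For even $k$, define $z^k$ on $S_k$ to be $z$ on $\{H=k\}$ and $*$ on $S_{k+1}$. For every $k$, define $b^k$ to be $b$ at the sites of $\{H=k\}$ that carry bits, and $\mathbf1$ on $S_{k+1}$. Thus $S_{k+1}=\{b^k=\mathbf1\}$.

We impose the following rules for all $k$ and all $u,v$ with $\|u-v\|\le R$.

**(X1)** $|H(u)-H(v)|\le1$.

**(X2)** If $u,v\in S_k$, then $S_k$ contains the $k$-box they span.

**(X3)** If $k$ is even, $z^k$ contains no forbidden pattern of $Z$.

**(X4)** If $b^k$ is defined at $u$ and $v$, and $\ell\in\Lambda_{k+1}$ satisfies $\ell(u)\le\ell(v)$, then $b^k_\ell(u)\ge b^k_\ell(v)$.

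Any violation is visible in a region of bounded size, so $X$ is an SFT.

By $(\dagger)$, $S_k$ is a union of $k$-boxes at mutual distances greater than $R$. We call them the *cells of level $k$*. Cells of even level are *pictures*, and cells of odd level are *frames*. By (X1), the $R$-neighbourhood of a cell lies in one cell of the previous level, its *parent*. A picture shows a pattern obeying the rules of $Z$. Its holes may contain frames, and these may contain further pictures.

**Lemma 3.** Let $D$ be a frame of level $k$, or a hole of $z^k$ in a picture of level $k$. On $D$, each bit $b^k_\ell$ is a nonincreasing function of $\ell$. Moreover, $D$ contains at most one cell of level $k+1$.

*Proof.* The path of Lemma 1(b) between two points of $D$ stays in $D$. Applying (X4) along it gives the first claim. If both endpoints have $b^k=\mathbf1$, then so does every point of the path. The endpoints then lie in the same cell. ∎

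A *filling* of a finite box $D$ consists of a function $H\ge0$ vanishing outside $D$, together with labels on $D$, such that $z^0=*$ on $D$ and (X1)–(X4) hold wherever the labels are defined.

For regular $z$, let $X_z$ be the set of points with $\min H=0$ and $z^0=z$. Since holes are more than $R$ apart, we have:

$(\ddagger)$ The points of $X_z$ correspond bijectively to independent choices of a filling for each hole of $z$ and a colour for each seed. The filling of $D$ affects only the symbols in $D+B_1$.

### 4.2 Every pattern fits in a hole

**Proposition 4.** There is $C_1$ such that, for all $x\in X$ and $n\ge1$, every finite box $D\supset B_{C_1n}$ has a filling that agrees with $x$ on $B_n$.

*Proof.* For a finite $k$-box $K$ and $\ell\in\Lambda_k$, put $\beta^K_\ell(v)=1$ if $\ell(v)\le\max_K\ell$, and $\beta^K_\ell(v)=0$ otherwise. Then $\beta^K$ satisfies the monotonicity in (X4), and $\{\beta^K=\mathbf1\}=K$. The coordinatewise minimum $\wedge$ preserves this monotonicity. All implied constants below depend only on $d$.

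Let $K$ be the $1$-box spanned by $B_{n+1}$. Normalize the height function of $x$ so that $\min_KH\in\{2,3\}$. Then $K$ lies in a picture $P$ of level $2$, and we discard everything outside $P$. No cell of level $5$ contains $K$. So by Lemma 1(c), every frame of level $7$ that meets $K$ has diameter $O(n)$.

First we delete each frame of level $7$ that misses $K$, together with its contents. Give its sites height $6$ and symbol $*$, and replace $b^6$ by $b^6\wedge\beta^K$ on the hole containing it. By Lemma 3, that hole contains no other frame of level $7$, so it now has no site with $b^6=\mathbf1$. The rules still hold, and nothing has changed on $K$. The set $S_7$ now lies in $B_{O(n)}$.

Next choose $k$-boxes $K_k\subset B_{O(n)}$ for $k=6,5,\dots,1$ such that
$$K_6\supset(K\cup S_7)+B_R,\qquad K_{k-1}\supset K_k+B_R.$$
For $2\le k\le6$, replace $S_k$ by $S_k\cap P\cap K_k$, and restrict $z^k$, $b^k$ and the colours of level $k$ to this set. For $2\le k\le5$, also replace $b^k$ by $b^k\wedge\beta^{K_{k+1}}$. Levels $7$ and above are unchanged. Finally put
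$$S_1=K_1,\qquad b^1=\beta^{P\cap K_2}\text{ on }K_1,\qquad z^0=*\text{ and }b^0=\beta^{K_1}\text{ on }D.$$
Here $C_1$ is chosen so that $K_1\subset B_{C_1n}$.

We still have $S_{k+1}=\{b^k=\mathbf1\}$ for all $k\ge0$, so these data define heights and labels. Rule (X1) holds because $S_{k+1}+B_R\subset S_k$. Rule (X2) holds because intersections of $k$-boxes are $k$-boxes or empty. Rule (X3) survives restriction, and (X4) survives restriction and minima. So we have a filling. Heights and labels on $K\supset B_{n+1}$ are unchanged, so the symbols on $B_n$ are unchanged. ∎

**Proof of Theorem A(4).** The hall $\Pi_{m+1}$ has $2^d$ holes of side $w_m-2$, arranged in a $2\times\dots\times2$ array with gaps of $R+2$ sites. Suppose $\|t\|\ge2C_1n+R+3$. Since $w_m\to\infty$, some regular point has two different holes containing $B_{C_1n}$ and $t+B_{C_1n}$. Fill them using Proposition 4, and apply $(\ddagger)$. ∎

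### 4.3 Measures of positive entropy

When $H$ has an even minimum $k$, put $\pi(x)=z^k\in Z$. This partially defined map is Borel and commutes with the shift.

**Proposition 5.** If $\mu$ is an ergodic measure on $X$ with positive entropy, then $\pi$ is defined $\mu$-almost everywhere and $\pi_*\mu=\zeta$.

*Proof. Step 1: $H$ is almost surely bounded below.* Suppose not. Then almost surely no cell equals $\mathbb Z^d$, so all cells are finite by Lemma 1(c). Each site lies in infinitely many pictures.

Let $P$ be a picture with parent frame $Q$. By Lemma 3, the height on $Q\setminus P$ equals the level of $Q$. So the sets $Q\setminus P$ are disjoint for distinct pictures $P$. By Lemma 1(d), $|Q\setminus P|\ge|P|$. For every picture $P$, let each site of $P$ spread unit mass uniformly over $Q\setminus P$. Then every site sends infinite mass and receives at most $1$, a contradiction.

Put $k=\min H$. Its parity is almost surely constant.

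*Step 2: infinite regions are empty.* Let $D=\mathbb Z^d$ if $k$ is odd, and let $D$ be any infinite hole of $z^k$ if $k$ is even. We claim that almost surely $b^k$ is constant on $D$ and different from $\mathbf1$.

Since $D$ is an infinite $k$-box, $D+f\subset D$ for some vector $f$ of the form $\pm e_i$ (for even $k$) or $\pm Ue_i$ (for odd $k$). No $\ell\in\Lambda_{k+1}$ vanishes at $f$, because $U$ and $U^{-1}$ have no zero entries.

Suppose $b^k_\ell$ is not constant on $D$. By Lemma 3, there is then a ray $v,v+f,v+2f,\dots$ on which this bit is defined, changes at the first step, and never changes again. Each line parallel to $f$ contains at most one such $v$. By invariance, the probability that such a $v$ exists is zero.

So $b^k$ is constant on $D$. If its value were $\mathbf1$, then $D$ would be a cell of level $k+1$. It would thus be both a $k$-box and a $(k+1)$-box. Lemma 1(c) would give $D=\mathbb Z^d$, contradicting $k=\min H$.

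*Step 3.* If $k$ is odd, Step 2 shows that $x$ is a constant configuration, so $h(\mu)=0$. Hence $k$ is even, and $\pi_*\mu$ is an ergodic measure on $Z$.

Suppose $\pi_*\mu\ne\zeta$. By Proposition 2, it has zero entropy, no seeds and no finite holes. By Step 2, $H$ is constant and the bits are constant on each hole. There are no colours. Every hole that meets $B_N$ meets its boundary, so $x|_{B_N}$ is determined by $\pi(x)|_{B_N}$ and the bits on that boundary. Again $h(\mu)=0$, a contradiction. ∎

## 5. Factors: proof of Theorem A(2) and A(3)

Let $\phi:X\to Y$ be a factor map of radius $r$. We may assume that $Y$ has more than one point.

**Splitting into finite parts.** Let $z$ be regular. Call its holes and the least corners of its seeds *sources*. By $(\ddagger)$, the choice made at a source $D$ affects $\phi(x)$ only on $D^+=D+B_{r+1}$.

Let $\mathcal Q_n(z)$ be the finest partition of $\mathbb Z^d$ in which each set $D^+$ and each copy of $\Pi_n$ lies within one class. These partitions become coarser as $n$ grows. The class $Q_n(z)$ of the origin increases to $\mathbb Z^d$.

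All classes are finite. To see this, consider a copy of $\Pi_m$. A copy of $\Pi_j$ inside it is at distance at least $m-j$ from its outer walls. For $j\ge1$, the $2^d$ central holes of that copy of $\Pi_j$ are at a further distance at least $L_{j-1}\ge j$. So every source inside $\Pi_m$ is at distance at least $m$ from its outer walls. For a source $D$ outside $\Pi_m$, the set $D^+$ enters at most the outer $r+1$ layers. Hence, for $m>n+2r+2$, removing these layers from $\Pi_m$ leaves a union of classes. Such sets exhaust $\mathbb Z^d$.

Write $\Phi_z(Q)=\{\phi(x)|_Q:x\in X_z\}$. Different classes depend on disjoint sets of sources, so for every $n$
$$\phi(X_z)=\prod_{Q\in\mathcal Q_n(z)}\Phi_z(Q). \tag{2}$$
Let $\nu_z$ be the product of the uniform measures on the factors in (2). It does not depend on $n$. Put
$$\nu=\int\nu_z\,d\zeta(z),\qquad h_\phi=\int\frac{\log|\Phi_z(Q_n(z))|}{|Q_n(z)|}\,d\zeta(z).$$
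Then $\nu$ is an invariant measure on $Y$. The number $h_\phi$ does not depend on $n$. This follows from mass transport, since $\log|\Phi_z(\cdot)|$ is additive over classes of $\mathcal Q_0(z)$.

**Positivity and support.** By Proposition 4, any finite pattern of $Y$ can be produced at the centre of any sufficiently large hole. So it occurs somewhere with positive $\nu_z$-probability, and $\nu$ has full support. Applying this to two different symbols of $Y$ shows that every regular $z$ has a class $Q$ with $|\Phi_z(Q)|\ge2$. Hence $h_\phi>0$.

**An entropy bound.** Let $\eta$ be an invariant measure on $Z\times Y$ with first marginal $\zeta$, whose conditional measures $\eta_z$ are carried by $\phi(X_z)$. Let $\eta_Y$ be its second marginal, and write $\operatorname{Ent}$ for Shannon entropy. Since $h(\zeta)=0$, the Abramov–Rokhlin formula gives
$$h(\eta_Y)=h(\eta)=\lim_{N\to\infty}\frac1{|B_N|}\int\operatorname{Ent}(\eta_z|_{B_N})\,d\zeta(z).$$
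Fix $n$. Since classes are finite, the expected number of sites of $B_N$ whose class is not contained in $B_N$ is $o(|B_N|)$. Subadditivity over the classes contained in $B_N$, together with invariance, gives
$$h(\eta_Y)\le\int\frac{\operatorname{Ent}(\eta_z|_{Q_n(z)})}{|Q_n(z)|}\,d\zeta(z)\le h_\phi. \tag{3}$$

When $\eta_z=\nu_z$, the classes are independent and uniformly distributed, so both inequalities are equalities. Thus $h(Y)\ge h(\nu)=h_\phi>0$, which proves A(3).

Conversely, suppose $h(\eta_Y)=h_\phi$. By (3), for almost every $z$ and every $n$, the measure $\eta_z|_{Q_n(z)}$ is uniform on $\Phi_z(Q_n(z))$. Since $Q_n(z)$ increases to $\mathbb Z^d$, it follows that $\eta_z=\nu_z$. So $\eta_Y=\nu$.

**Uniqueness.** Let $\nu'$ be an ergodic MME of $Y$, and lift it to an ergodic measure $\mu$ on $X$. Then $h(\mu)\ge h(\nu')\ge h_\phi>0$. By Proposition 5, the bound (3) applies to $\eta=(\pi,\phi)_*\mu$. So $h(\nu')=h_\phi$ and $\nu'=\nu$. By ergodic decomposition, $\nu$ is the only MME of $Y$, and $h(Y)=h_\phi$. ∎

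## 6. The entropy: proof of Theorem A(1)

Let $m_n\ge1$ be the number of fillings of a cube of side $w_n-2$. Holes of this size, belonging to copies of $\Pi_{n+1}$, have frequency $2^d\alpha_{n+1}=\alpha_n$. Seeds have frequency $\alpha_0$. Taking $\phi$ to be the identity in Section 5 and using $(\ddagger)$, we obtain
$$h(X)=\frac{\kappa_e}{\lambda^d},\qquad\text{where}\quad \kappa_e=\log q+\sum_{n\ge0}2^{-dn}\log m_n. \tag{4}$$

Recall that $L_0$ does not depend on $e$. Fix $q$ with $\log q\ge h\,(2L_0)^d$.

The number $\kappa_e$ is defined for every machine $e$, whether or not $\lambda$ is finite. It can be computed to any precision from the code of $e$. Indeed, the alphabet $A$ of $X$, the local rules and the numbers $w_n$ are computable from $e$. Each $m_n$ is then found by a finite search. The bounds $m_n\le|A|^{w_n^d}$ and $w_n\le w_0+2n$ control the tail of the series.

Since $h>0$ is right recursively enumerable, we can compute from $e$ a machine $F(e)$ that prints a set of rationals with supremum $(\kappa_e/h)^{1/d}$. By Kleene's recursion theorem, some machine $e$ prints the same set as $F(e)$. Use this $e$ in the construction. By the choice of $q$, the supremum is at least $2L_0$. So $\lambda=(\kappa_e/h)^{1/d}<\infty$, and (4) gives $h(X)=h$.

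This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

A symbol is *safe* if writing it on any set of sites of a point gives another point of the subshift. We use two published results.

- [BPS] A block gluing subshift factors onto every SFT that has a safe symbol and strictly smaller entropy. Here block gluing means that any two globally admissible patterns on boxes more than a fixed distance apart occur together.
- [MP, Theorems 3.2 and 3.3] Let $\mathrm{WR}_{a,b}\subset\{0,+,-\}^{\mathbb Z^d}$ be the SFT in which nonzero symbols are more than $a$ apart and opposite signs are more than $b$ apart. For each $a$ and all large $b$, it is not intrinsically ergodic. A nontrivial subshift with the D\*-condition factors onto $\mathrm{WR}_{a,b}$ whenever $b\ge a$ and $a$ is large.

Let $\Sigma_M\subset\{0,1\}^{\mathbb Z^d}$ be the SFT in which the $1$s are more than $M$ apart. It is block gluing, has a safe symbol, and has positive entropy tending to $0$ as $M\to\infty$.

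**A switch gives a factor map onto some $\Sigma_M$.** Let $S+B_a=\mathbb Z^d$, and fix a bijection $\iota:B_a\to\{1,\dots,|B_a|\}$. For each site $p$, choose $t\in S\cap(p+B_a)$. Add to it points of $S$ with larger first coordinate, to form a set $T_p$ of size $\iota(p-t)$. Since $S$ is syndetic, we can arrange that $T_p\subset p+B_b$, with $b\ge a$ independent of $p$. Put $M=8b$.

Given $x$, let $T=\{t:\sigma_tx\in V\}$. Call $p$ a *candidate* if $T\cap(p+B_{3b})$ is nonempty, its lexicographically least element $t$ lies in $p+B_a$, and its size is $\iota(p-t)$. Write $1$ at each candidate that has no other candidate within distance $M$, and $0$ elsewhere. This is a sliding block code into $\Sigma_M$.

To see that it is onto, let $E$ be the set of $1$s of a point of $\Sigma_M$, and choose $x$ with $T=\bigcup_{p\in E}T_p$. Every $p\in E$ is a candidate. Any candidate $p'$ lies within $2b$ of some $p\in E$. Then $T\cap(p'+B_{3b})=T_p$, which forces $p'=p$.

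**Many MMEs.** By [BPS], $X$ therefore factors onto every SFT with a safe symbol and sufficiently small entropy. The shift $\mathrm{WR}_{a,b}$ has the safe symbol $0$. Its entropy is positive and tends to $0$ as $a\to\infty$, uniformly in $b$. Choose $a$ large and then $b$ large, so that it has distinct ergodic MMEs $\mu_+$ and $\mu_-$.

The $j$-th Cartesian power of $\mathrm{WR}_{a,b}$ is then a factor of $X$. Products of $\mu_\pm$ give $2^j$ mutually singular MMEs on it, so it has at least $2^j$ ergodic MMEs.

For $d\ge3$, use instead the SFT that carries independent copies of the two-dimensional $\mathrm{WR}_{a,b}$ on the parallel planes $\mathbb Z^2\times\{u\}$ (compare [BS]). It has a safe symbol and the same entropy as the planar shift. Sample the planes independently from $\theta\mu_++(1-\theta)\mu_-$. For $\theta\in[0,1]$ this gives mutually singular MMEs, so there are uncountably many ergodic ones.

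**The three classes.** The shifts $\mathrm{WR}_{a,b}$ and $\Sigma_M$ have switches, and switches pull back under factor maps. So (a) and (b) follow from the two cited results.

For (c), let $X_0\subset X$ be minimal, and let $x'\in X$ differ from $x\in X_0$ on a nonempty finite set. We first find $y\in X_0$ with a finite modification $y'\in X\setminus X_0$. If $x'\notin X_0$, take $(y,y')=(x,x')$.

Otherwise, the restrictions of $x$ and $x'$ to a large cube are distinct patterns of $X_0$, and either can replace the other in any point of $X$. By minimality, both occur in every pattern of $X_0$ on some larger cube. Let $y\in X_0$ have the lexicographically least pattern on that cube. Replacing an occurrence of the larger of the two patterns there by the smaller gives $y'\in X\setminus X_0$.

Call $t$ a *defect* of a point if its pattern on $t+B_n$ does not occur in $X_0$. Fix $n$ so that the defect set $\Delta$ of $y'$ is nonempty; it is finite. Take $N$ much larger than $n$, the range of the rules of $X$, and the norms of all sites in $\Delta$ and all modified sites.

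The pattern $y|_{B_N}$ occurs in $y$ at a syndetic set of positions. Let $S$ be a maximal subset of these positions with mutual distances greater than $3N$. It is again syndetic. For $T\subset S$, replace $y|_{B_N}$ by $y'|_{B_N}$ at each position in $T$. The result lies in $X$ and has defect set $T+\Delta$.

Let $V$ be the clopen set of points whose defect set meets $B_N$ exactly in $\Delta$. The point just constructed visits $V$ exactly at the sites of $T$. So $X$ has a switch.

Finally, in a positive entropy SFT, the pigeonhole principle gives two distinct interchangeable patterns on a large cube. If uniformly recurrent points are dense, some such point contains one of these patterns. This justifies the remark following Theorem B. ∎

## References

[Bo] R. Bowen, Some systems with unique equilibrium states, *Math. Systems Theory* 8 (1974), 193–202.

[BMP] R. Briceño, K. McGoff and R. Pavlov, Factoring onto $\mathbb Z^d$ subshifts with the finite extension property, *Proc. Amer. Math. Soc.* 146 (2018); arXiv:1611.03570.

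[BPS] M. Boyle, R. Pavlov and M. Schraudner, Multidimensional sofic shifts without separation and their factors, *Trans. Amer. Math. Soc.* 362 (2010), 4617–4653.

[BS] R. Burton and J. Steif, New results on measures of maximal entropy, *Israel J. Math.* 89 (1995), 275–300.

[CT] V. Climenhaga and D. Thompson, Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors, *Israel J. Math.* 192 (2012), 785–817.

[DR] B. Durand and A. Romashchenko, The expressiveness of quasiperiodic and minimal shifts of finite type, arXiv:1802.01461.

[GS] S. Gangloff and M. Sablik, Quantified block gluing, aperiodicity and entropy of multidimensional subshifts of finite type, arXiv:1706.01627.

[Ho] M. Hochman, On the automorphism groups of multidimensional shifts of finite type, *Ergodic Theory Dynam. Systems* 30 (2010), 809–840.

[HM] M. Hochman and T. Meyerovitch, A characterization of the entropies of multidimensional shifts of finite type, *Ann. of Math.* 171 (2010), 2011–2038.

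[LP] R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

[MP] K. McGoff and R. Pavlov, On intrinsic ergodicity of factors of $\mathbb Z^d$ subshifts, arXiv:1405.2095.

[P] R. Pavlov, Topologically completely positive entropy and zero-dimensional topologically completely positive entropy, arXiv:1508.05064.
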